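\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcounter{Main}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{plain}
\newtheorem{MainThm}[Main]{Theorem}
\newtheorem{MainConj}[Main]{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OS}{\mathcal{O}_{\mathcal{S}}}
\newcommand{\Xinf}{X_\infty}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
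\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Relative homology and duality for $\cS$-arithmetic groups]{Relative homology and duality for $\cS$-arithmetic subgroups of reductive groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a connected reductive group of semisimple $k$-rank $r$ over a global field $k$ of characteristic $p>0$, and let $G$ be an $\cS$-arithmetic subgroup whose building has dimension $d$. For every such $G$ and every non-zero commutative ring $R$, we determine the projective and flat dimension of the Steinberg module over $R[G]$. Both equal $d-r$ under an explicit condition on the torsion of $G$, and both are infinite otherwise. The condition holds for all $R$ if $\bG$ is simply connected and the torsion of $G$ is $p$-primary. In that case the Steinberg module is dual to the Steinberg representation at $\cS$, and the relative homology it defines computes the Euler--Poincar\'e characteristic of $G$. We also prove the semiduality conjecture of Studenmund and Wortman, previously known for products of trees. Finally, we show that the conjectured extension of Serre's theorem on homology modulo maximal unipotent subgroups holds exactly when $d=1$.\\
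\textbf{MSC codes:} primary 20J05, 20G30, 11F75; secondary 20E42, 20F65.\\
\textbf{Keywords:} arithmetic groups, function fields, Bruhat--Tits buildings, Steinberg module, relative homology, semiduality groups.
\end{abstract}
\maketitle

\section{Introduction}

An arithmetic group over a global function field acts on two buildings. The Bruhat--Tits building is contractible and has finite stabilizers, but its quotient is usually infinite. The Tits building has a finite quotient, but infinite stabilizers. Over number fields, Borel and Serre combined the analogous actions to prove that $\cS$-arithmetic subgroups of reductive groups are virtual duality groups \cite{BS}. In positive characteristic this fails for isotropic semisimple groups, whose arithmetic subgroups are neither virtually torsion-free nor of type $FP_\infty$ \cite{BW,BKW}. This article establishes two substitutes, one relative and one absolute.

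Let $k$ be a global field of characteristic $p>0$, let $\cS$ be a set of $s$ places of $k$, where $1\le s<\infty$, and let $\OS$ be the ring of $\cS$-integers. Let $\bG$ be a connected reductive $k$-group, and let $G\subset\bG(k)$ be $\cS$-arithmetic, that is, commensurable with $\bG(\OS)$. For semisimple $\bG$, let $X$ be the product of the Bruhat--Tits buildings $X_v$ of $\bG$ at the places $v\in\cS$. In general $X$ also has a Euclidean factor, described in \S\ref{sec:X}. Put $d=\dim X$. Writing $G_\tau$ for the stabilizer of a cell $\tau$, the Euler--Poincar\'e characteristic of $G$ is
\begin{equation}\label{eq:chi}
\chi(G)=\sum_{\tau\in G\backslash X}\frac{(-1)^{\dim\tau}}{\#G_\tau}.
\end{equation}
Let $\mathfrak U=\{U_\sigma\}$ represent the conjugacy classes of maximal unipotent subgroups of $G$. The starting point is Serre's computation of the homology of $G$ relative to this family.

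\begin{MainThm}[{\cite[Ch.~II, \S2.9]{Trees}}]
Let $s=1$, and let $G\subset\mathrm{SL}_2(\OS)$ have finite index and $p$-primary torsion. Then $H_i(G\bmod U_\sigma,M)=0$ for every $G$-module $M$ and all $i\ne1$. If $M$ is finitely generated over $\Z$, then $H_1(G\bmod U_\sigma,M)\cong M^{-\chi(G)}$.
\end{MainThm}

The reason is that the Steinberg module of $\mathrm{SL}_2(k)$ is finitely generated and projective over $\Z[G]$. Following \cite[p.~155]{SerreCoh}, Alvarado and Bravo \cite{AB} formulate the expected generalization in this way.

\begin{MainConj}\label{conj:B}
Let $\bG$ be isotropic and let the torsion of $G$ be $p$-primary. Then $H_i(G\bmod U_\sigma,M)=0$ for all $M$ and all $i>d$. Moreover, there are integers $n_1,\dots,n_d\le0$ with $\sum(-1)^{i+1}n_i=\chi(G)$ such that $H_i(G\bmod U_\sigma,M)\cong M^{-n_i}$ whenever $M$ is finitely generated over $\Z$.
\end{MainConj}

Bravo proved this for $\mathrm{SU}(3)$ acting on a tree \cite{Bravo}. For $\mathrm{GL}_n$ and $s=1$, Quillen and Grayson \cite{Grayson} related the Steinberg module to the non-semistable part of $X$. Also for $\mathrm{GL}_n$ and $s=1$, B\"ockle and Chinthalagiri Venkata \cite{BC} showed that the cells with non-trivial stabilizer in a principal congruence subgroup form a complex homotopy equivalent to the Tits building.

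The work closest to ours is \cite{AB}, which treats $\mathrm{SL}_2$ for arbitrary $s$, with $p$-primary torsion. Its main theorem says that the Steinberg module has projective and flat dimension $s-1$. It also shows that $\chi(G)$ is computed by the homology relative to the cusp stabilizers, and that the formula for $\chi(G)$ in Conjecture~\ref{conj:B} fails when $s\ge2$. We extend these results to all reductive groups, and explain the value of the dimension by a duality theorem.

An absolute form of duality was proposed by Studenmund and Wortman \cite{SW}. They call $G$ an \emph{$R$-semiduality group of dimension $d$} if $\mathrm{cd}_R(G)\le d$, the group $G$ is of type $FP_{d-1}$ over $R$, the groups $H^i(G,R[G])$ vanish for $i\neq d$, and the dualizing module $H^d(G,R[G])$ is $R$-flat.

\begin{MainConj}[{\cite[Conj.~2]{SW}}]\label{conj:C}
Let $\bG$ be absolutely almost simple and isotropic, and let the torsion of $G$ be $p$-primary. Then $G$ is a $\Z[1/p]$-semiduality group of dimension $d$, and $\bG(k)$ acts on its dualizing module.
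\end{MainConj}

They further conjecture that the dualizing module contains $H^d_c(X;\Z[1/p])$ and is an inverse limit of quotients of it. They prove Conjecture~\ref{conj:C} when $X$ is a product of trees. We prove all these assertions in general.

\section{Main results}

Throughout, $R$ is a non-zero commutative ring, and left and right $R[G]$-modules are identified by inversion. Let $r$ be the semisimple $k$-rank of $\bG$, and let $\T$ be its Tits building over $k$. The simplices of $\T$ correspond to the proper parabolic $k$-subgroups. By the Solomon--Tits theorem, the only non-zero reduced homology group of $\T$ is the \emph{Steinberg module}
\[\St=\widetilde H_{r-1}(\T;R),\]
which is $R$-free. If $r=0$, then $\T$ is empty and $\St=R$.

We call $G$ \emph{admissible} if each of its finite subgroups lies in the unipotent radical of a parabolic $k$-subgroup. Let $n(\bG)$ be the degree of the simply connected covering of the derived group of $\bG$. If $p\nmid n(\bG)$, for instance if $\bG$ is simply connected or $\bG=\mathrm{GL}_n$, then admissibility just means that the torsion of $G$ is $p$-primary. In every case $G$ has an admissible subgroup of finite index (Lemma~\ref{lem:adm}).

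Our first theorem makes no assumption on $\bG$, $G$ or $R$.

\begin{theorem}\label{thm:pd}
The $R[G]$-module $\St$ is of type $FP_\infty$. Consider the condition
\begin{itemize}
\item[$(*)$] the fixed set $\T^g$ is contractible for every $g\in G$ whose order is a prime not invertible in $R$.
\end{itemize}
If $(*)$ holds, then
\[\mathrm{pd}_{R[G]}(\St)=\mathrm{fd}_{R[G]}(\St)=d-r=\sum_{v\in\cS}\rk_{k_v}\bG-\rk_k\bG .\]
Otherwise both dimensions are infinite. Admissible groups satisfy $(*)$ for every $R$. If $p\nmid n(\bG)$, then $(*)$ holds exactly when every prime $\ell\ne p$ that is the order of an element of $G$ is invertible in $R$.
\end{theorem}

For $\mathrm{SL}_2$ we have $d-r=s-1$, the value found in \cite{AB}. Now let $\St_\cS=H_c^d(X;R)$. For semisimple $\bG$, this is the Steinberg representation of $\prod_{v\in\cS}\bG(k_v)$ \cite{BS}.

\begin{theorem}\label{thm:dual}
Let $G$ be admissible. For every $R[G]$-module $M$ and every $i$, there are natural isomorphisms
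\[\Tor_i^{R[G]}(\St,M)\cong\Ext_{R[G]}^{d-r-i}(\St_\cS,M),\qquad
\Ext^i_{R[G]}(\St,M)\cong\Tor^{R[G]}_{d-r-i}(\St_\cS,M).\]
\end{theorem}

In particular $\Tor_{d-r}^{R[G]}(\St,M)$ is the module $\Hom_{R[G]}(\St_\cS,M)$ of $G$-invariant $M$-valued harmonic cocycles on $X$. For the tree of $\mathrm{GL}_2$, this is the description used by Teitelbaum \cite{Teit}.

Define the homology of $G$ modulo its Tits building by
\[H_i(G\bmod\T,M)=\Tor^{R[G]}_{i-r}(\St,M).\]
These are the relative groups of the map $H^G_*(\T,M)\to H_*(G,M)$. For $r=1$, they are the homology groups of $G$ modulo its cusp stabilizers. Let $l_i$ be the number of free $G$-orbits of $i$-simplices in the barycentric subdivision of $X$. The rank of a module over a domain is its dimension after extending scalars to the fraction field.

\begin{theorem}\label{thm:euler}
Let $G$ be admissible. Then the $l_i$ are finite and $\chi(G)=\sum_{i=0}^d(-1)^il_i$. The groups $H_i(G\bmod\T,M)$ vanish unless $r\le i\le d$. If $R$ is a domain and $M$ has finite rank $m$ over $R$, they have finite rank, and
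\[\sum_{i=r}^d(-1)^i\rk H_i(G\bmod\T,M)=\chi(G)\cdot m .\]
\end{theorem}

The next result is the absolute duality theorem.

\begin{theorem}\label{thm:semi}
Let $\bG$ be absolutely almost simple and isotropic, and let $G$ be any $\cS$-arithmetic subgroup. Then
\[H^i(G,R[G])=0\qquad\text{for all }i\ne d .\]
The module $H^d(G,R[G])$ carries an action of $\bG(k)$, contains $\St_\cS$, and is an inverse limit of quotients of $\St_\cS$. It is torsion-free when $R$ is a domain. In particular, Conjecture~\ref{conj:C} is true.
\end{theorem}

Finally, let $\Delta_{\mathfrak U}$ be the kernel of the augmentation $\bigoplus_\sigma R[G/U_\sigma]\to R$. As in \cite{AB}, put
\[H_i(G\bmod U_\sigma,M)=\Tor_{i-1}^{R[G]}(\Delta_{\mathfrak U},M),\qquad
\mathrm{rhd}_R(G,U_\sigma)=\mathrm{fd}_{R[G]}(\Delta_{\mathfrak U})+1.\]
For a parabolic $k$-subgroup $\bP$ with unipotent radical $R_u\bP$, write $G_\bP=G\cap\bP(k)$, $U_\bP=G\cap (R_u\bP)(k)$ and $\overline G_\bP=G_\bP/U_\bP$.

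\begin{theorem}\label{thm:unip}
Let $G$ be admissible and let $r\ge1$.
\begin{itemize}
\item[(a)] We have $\mathrm{rhd}_R(G,U_\sigma)=d$ if $p\in R^*$ or $d=1$, and $\mathrm{rhd}_R(G,U_\sigma)=\infty$ otherwise. Conjecture~\ref{conj:B} holds for $G$ if and only if $d=1$.
\item[(b)] If $R$ is a domain of characteristic different from $p$ and $M$ has finite rank $m$, then the groups $H_i(G\bmod U_\sigma,M)$ have finite rank, and
\[\sum_{i=1}^d(-1)^i\rk H_i(G\bmod U_\sigma,M)=\chi(G)\,m+\sum_{\bP}\chi(\overline G_\bP)\rk M_{U_\bP}-\sum_\sigma\rk M_{U_\sigma}.\]
Here $\bP$ runs over the $G$-conjugacy classes of proper parabolic $k$-subgroups, and subscripts on $M$ denote coinvariants. The sum over $\bP$ vanishes when $s\ge2$.
\end{itemize}
\end{theorem}

Like \cite{Trees,BC,AB}, we use the subcomplex $\Xinf\subset X$ of cells with non-trivial stabilizer. We show that its homology is that of $\T$, and so does not change when $G$ is replaced by a subgroup of finite index. As the subgroup shrinks, $\Xinf$ leaves every compact set. Passing to the limit gives both the duality and the formula for $\chi(G)$.

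Theorem~\ref{thm:semi} needs a different argument. We construct a chain map on the $(d-1)$-skeleton of $X$ that moves every cell away from a base point while preserving all large members of a cocompact filtration. Summing its iterates gives a contracting homotopy. The construction adapts the use of opposite chambers at infinity by Young \cite{Young} and Leuzinger--Young \cite{LY} in their work on horospheres.

\subsection*{Overview of the article}
Section~\ref{sec:prelim} collects facts about the two buildings, and Section~\ref{sec:Xinf} compares $\Xinf$ with $\T$. Theorems~\ref{thm:pd} and~\ref{thm:dual} are proved in Section~\ref{sec:res}, and Theorem~\ref{thm:euler} in Section~\ref{sec:euler}. Section~\ref{sec:semi} proves Theorem~\ref{thm:semi}, independently of Sections~\ref{sec:Xinf}--\ref{sec:euler}. Section~\ref{sec:unip} proves Theorem~\ref{thm:unip}, and Section~\ref{sec:ex} gives examples.

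\section{Preliminaries on arithmetic groups and their buildings}\label{sec:prelim}

\subsection{The complex $X$}\label{sec:X}
Let $\bG'$ be the derived group of $\bG$, let $\widetilde\bG\to\bG'$ be its simply connected covering, and let $\mathbf Z$ be the maximal central torus of $\bG$. By Dirichlet's unit theorem for tori, the image of $G$ in $(\bG/\bG')(k)$ is finitely generated of rank $\nu=\sum_{v\in\cS}\rk_{k_v}\mathbf Z-\rk_k\mathbf Z$. Dividing it by its torsion gives a surjection $G\to\Z^\nu$, and hence an action of $G$ on the cubical complex $\mathbb R^\nu$. With $X_v$ the Bruhat--Tits building of the adjoint group over $k_v$, put
\[X=\mathbb R^\nu\times\prod_{v\in\cS}X_v .\]
This is a locally finite CAT(0) complex of dimension $d=\sum_v\rk_{k_v}\bG-\rk_k\mathbf Z$. We pass to its barycentric subdivision, so that stabilizers fix simplices pointwise. This does not change \eqref{eq:chi}. The fixed set of a finite subgroup of $G$ is a non-empty convex subcomplex, hence contractible.

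We use the following classical facts.
\begin{itemize}
\item[(F1)] Central isogenies carry $\cS$-arithmetic groups to $\cS$-arithmetic groups \cite[Satz~1]{Behr}. Hence $G$ has a finite-index subgroup $G_1\times Z_1$, where $G_1$ is the image of a principal congruence subgroup of $\widetilde\bG(k)$ of proper level, and $Z_1\cong\Z^\nu$ lies in $\mathbf Z(k)$.
\item[(F2)] The stabilizers $G_\tau$ are finite, the series \eqref{eq:chi} converges absolutely, and $G$ has finitely many orbits of parabolic $k$-subgroups \cite{Harder,BKW}. The reductive case follows from the semisimple one by (F1).
\item[(F3)] We have $H^i_c(X;R)=0$ for $i\ne d$, and $H^d_c(X;R)$ is a non-zero free $R$-module. This is \cite[Th.~5.6]{BS} together with the K\"unneth formula.
\end{itemize}
Passing to a subgroup of finite index multiplies the sum \eqref{eq:chi} by the index. So (F1) shows that $\chi(G)=0$ if $\nu>0$. Using congruence subgroups, we fix a decreasing sequence $(N_n)$ of normal finite-index subgroups of $G$ with trivial intersection.

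\subsection{Finite subgroups and parabolic subgroups}
Since $[k:k^p]=p$, a theorem of Gille \cite[Th.~2]{Gille} says that every unipotent subgroup of $\widetilde\bG(k)$ lies in the unipotent radical of a parabolic $k$-subgroup.

\begin{lemma}\label{lem:adm}
The group $G$ has an admissible subgroup of finite index. If $p\nmid n(\bG)$, every finite $p$-subgroup of $\bG(k)$ lies in the unipotent radical of a parabolic $k$-subgroup.
\end{lemma}
\begin{proof}
A finite subgroup of $G_1\times Z_1$ lies in $G_1$. Its preimage in the principal congruence subgroup is finite, hence a $p$-group, and Gille's theorem applies to it.

For the second assertion, a finite $p$-subgroup $F$ lies in $\bG'(k)$, because tori have no points of order $p$. The obstruction to lifting its elements to $\widetilde\bG(k)$ is a homomorphism from $F$ to a group killed by $n(\bG)$, so it vanishes. Apply Gille's theorem to a Sylow $p$-subgroup of the preimage of $F$.
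\end{proof}

For $F\subset\bG(k)$, the fixed set $\T^F$ is a convex subcomplex, and Serre's alternative \cite[Th.~2.1]{SerreCR} applies to it. If some simplex of $\T^F$ has no opposite in $\T^F$, then $\T^F$ is contractible. Otherwise $\T^F$ contains a subcomplex that is a sphere of dimension $\dim\T^F\geq-1$, so it has non-zero reduced homology over every field.

\begin{lemma}\label{lem:fixed}
\begin{itemize}
\item[(a)] If $1\ne F\subset(R_u\bP)(k)$, then $\T^F$ is contractible.
\item[(b)] If $g\in\bG(k)$ has prime order $\ell\ne p$, then $\T^g$ is not contractible.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The group $F$ fixes $\bP$. A parabolic subgroup opposite to $\bP$ meets $R_u\bP$ trivially, so it is not fixed by $F$.

(b) Suppose that $g\in\bP(k)$, and let $h$ be its projection to a Levi $k$-subgroup. Since $(R_u\bP)(k)$ is a locally finite $p$-group, $\langle g,h\rangle$ is finite, and $\langle g\rangle$ and $\langle h\rangle$ are Sylow $\ell$-subgroups of it. They are therefore conjugate in $\bP(k)$. Thus $g$ lies in a Levi $k$-subgroup of $\bP$, and fixes an opposite of $\bP$.
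\end{proof}

\begin{lemma}\label{lem:levi}
The group $U_\bP$ is Zariski dense in $R_u\bP$, and $\overline G_\bP$ is $\cS$-arithmetic in $\bP/R_u\bP$. The number $d-r$ is the same for $\bP/R_u\bP$ as for $\bG$. If $G$ is admissible, so is $\overline G_\bP$.
\end{lemma}
\begin{proof}
As a $k$-variety, $R_u\bP$ is an affine space with the identity as origin. After clearing denominators, all points with coordinates in a suitable non-zero ideal of $\OS$ are integral matrices. So the integral points are dense. By connectedness, so is any finite-index subgroup of them. The second assertion follows from a Levi decomposition. The third holds because a Levi subgroup has the same rank as $\bG$ over $k$ and over every $k_v$.

As $U_\bP$ is locally finite, a finite subgroup of $\overline G_\bP$ is the image of a finite subgroup $F\subset G_\bP$. If $F\subset R_u\mathbf Q$, its image lies in the unipotent radical of the parabolic subgroup $(\bP\cap\mathbf Q)R_u\bP/R_u\bP$, by \cite[Prop.~4.4]{BT}.
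\end{proof}

\section{The geometry of the subcomplex $\Xinf$}\label{sec:Xinf}

In this section $G$ is admissible. For a subgroup $H\subset G$, and for $Z=X$ or $Z=\T$, put
\[\Sing(H,Z)=\bigcup_{1\ne h\in H}Z^h .\]
Thus $\Xinf=\Sing(G,X)$. Acyclic means having the integral homology of a point.

\begin{lemma}\label{lem:sing}
If $H\ne1$ is locally finite, then $\Sing(H,X)$ and $\Sing(H,\T)$ are acyclic.
\end{lemma}
\begin{proof}
The complex $\Sing(H,Z)$ is the union of the subcomplexes $Z^F$, where $F\subset H$ is finite and non-trivial. These are contractible, by \S\ref{sec:X} and Lemma~\ref{lem:fixed}(a). The family is closed under finite intersections, since $Z^F\cap Z^{F'}=Z^{\langle F,F'\rangle}$. By Mayer--Vietoris and induction, finite unions of its members are acyclic. Now take the direct limit.
\end{proof}

\begin{lemma}\label{lem:singP}
For every proper parabolic $k$-subgroup $\bP$, the complex $\Sing(G_\bP,X)$ is acyclic.
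\end{lemma}
\begin{proof}
Write $H=G_\bP$. The subgroup $U_\bP$ is normal in $H$ and locally finite, and it is non-trivial by Lemma~\ref{lem:levi}. To each flag $\tau_0\subset\dots\subset\tau_j$ of simplices of $\Sing(H,X)$, assign the subcomplex $\Sing(H_{\tau_0}U_\bP,X)$. It is acyclic by Lemma~\ref{lem:sing}. It contains $\tau_j$, because $1\ne H_{\tau_j}\subset H_{\tau_0}$, and it contains the subcomplexes assigned to subflags.

We obtain an acyclic carrier on the barycentric subdivision of $\Sing(H,X)$. It carries both the identity and the constant map to a vertex of $\Sing(U_\bP,X)$. So these two maps agree on homology.
\end{proof}

We compare $\Xinf$ and $\T$ through a subcomplex of their product, a device of Quillen that is also used in \cite{Grayson,BC}.

\begin{proposition}\label{prop:Xinf}
There is a $G$-equivariant isomorphism $\widetilde H_*(\Xinf;R)\cong\widetilde H_*(\T;R)$. If $N\subset G$ has finite index, the inclusion $\Sing(N,X)\subset\Xinf$ induces an isomorphism on homology.
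\end{proposition}
\begin{proof}
If $r=0$, all these complexes are empty. Otherwise let $Y(G)\subset\Xinf\times\T$ be the subcomplex of cells $\tau\times\bP$ with $G_\tau\cap G_\bP\ne1$. Its fibre over an open simplex $\tau$ of $\Xinf$ is $\Sing(G_\tau,\T)$. Its fibre over an open simplex $\bP$ of $\T$ is $\Sing(G_\bP,X)$. Both are acyclic by the two lemmas. Filtering by the preimages of the skeleta shows that both projections
\[\Xinf\longleftarrow Y(G)\longrightarrow\T\]
induce isomorphisms on homology. They are $G$-equivariant. The same argument applies to $N$, and the inclusion $Y(N)\subset Y(G)$ commutes with the projections. This gives the second assertion.
\end{proof}

\section{A resolution of $\St$, duality and flat dimension}\label{sec:res}

\subsection{Admissible groups}
Let $G$ be admissible and put $L_\bullet=C_\bullet(X,\Xinf;R)$. Then $L_i$ is free over $R[G]$ of rank $l_i$, which is finite by (F2). Since $X$ is contractible, Proposition~\ref{prop:Xinf} gives $H_r(L_\bullet)\cong\St$, and $H_i(L_\bullet)=0$ for $i\neq r$.

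Let $Z_r\subset L_r$ be the module of cycles. The exact sequence $0\to Z_r\to L_r\to\dots\to L_0\to0$ splits, so $Z_r$ is finitely generated and projective. Hence
\begin{equation}\label{eq:res}
0\to L_d\to\dots\to L_{r+1}\to Z_r\to\St\to0
\end{equation}
is a resolution of length $d-r$ by finitely generated projective modules. The complex $L_\bullet$ is the direct sum of this resolution, shifted by $r$, and a contractible complex. Therefore
\begin{equation}\label{eq:tor}
\Tor_i^{R[G]}(\St,M)=H_{r+i}(L_\bullet\otimes_{R[G]}M),\qquad
\Ext^i_{R[G]}(\St,M)=H^{r+i}(\Hom_{R[G]}(L_\bullet,M)).
\end{equation}

Put $L^{(n)}_\bullet=C_\bullet(X,\Sing(N_n,X);R)$. For $\mathrm{GL}_m$ and $s=1$, the next comparison is also considered in \cite{BC}.

\begin{lemma}\label{lem:tower}
The projection $L_\bullet^{(n)}\to L_\bullet$ is a homotopy equivalence of complexes of $R[N_n]$-modules.
\end{lemma}
\begin{proof}
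Both are bounded complexes of finitely generated free $R[N_n]$-modules. The map is a quasi-isomorphism by Proposition~\ref{prop:Xinf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Taking the coefficient of $1\in G$ identifies $L^\vee=\Hom_{R[G]}(L_\bullet,R[G])$ with the complex $C^\bullet_c(X,\Xinf;R)$ of finitely supported cochains that vanish on $\Xinf$. The same identification holds for duals over $R[N_n]$. Dualizing Lemma~\ref{lem:tower} over $R[N_n]$ therefore shows that each inclusion
\[C^\bullet_c(X,\Xinf;R)\subset C_c^\bullet(X,\Sing(N_n,X);R)\]
is a quasi-isomorphism. Stabilizers are finite and $\bigcap N_n=1$, so the increasing union of the right-hand sides is $C_c^\bullet(X;R)$. Thus the $G$-equivariant inclusion $L^\vee\subset C_c^\bullet(X;R)$ is a quasi-isomorphism.

By (F3), $L^\vee$ is a free resolution of $\St_\cS$, whose $j$-th term is the dual of $L_{d-j}$. Since the $L_i$ are finitely generated and free,
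\[L_\bullet\otimes_{R[G]}M\cong\Hom_{R[G]}(L^\vee,M),\qquad\Hom_{R[G]}(L_\bullet,M)\cong L^\vee\otimes_{R[G]}M .\]
The theorem now follows from \eqref{eq:tor}.
\end{proof}

\begin{corollary}\label{cor:pd}
If $G$ is admissible, then $\mathrm{pd}_{R[G]}(\St)=\mathrm{fd}_{R[G]}(\St)=d-r$.
\end{corollary}
\begin{proof}
The upper bound is \eqref{eq:res}. For the lower bound, $\Tor^{R[G]}_{d-r}(\St,\St_\cS)\cong\Hom_{R[G]}(\St_\cS,\St_\cS)$ is non-zero by (F3).
\end{proof}

\subsection{Arbitrary groups}
\begin{proof}[Proof of Theorem~\ref{thm:pd}]
Let $N\subset G$ be admissible of finite index. By \eqref{eq:res}, $\St$ is of type $FP_\infty$ over $R[N]$, hence over $R[G]$. By restriction to $N$, its flat dimension over $R[G]$ is at least $d-r$. The last two assertions of the theorem follow from Lemmas~\ref{lem:adm} and~\ref{lem:fixed}.

Assume $(*)$. We claim that $\St$ is projective over $R[F]$ for every finite $F\subset G$. By Lemma~\ref{lem:fixed}(b), every prime $\ell\ne p$ dividing $\#F$ is invertible in $R$. Since $\St$ is $R$-free, averaging reduces us to the case where $F$ is a non-trivial $p$-group and $p\notin R^*$.

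Let $1\ne F'\subset F$, and let $g$ be central of order $p$ in $F'$. By Smith theory, $\T^{F'}=(\T^g)^{F'}$ is $\mathbb F_p$-acyclic. By Serre's alternative it is contractible. As in Lemma~\ref{lem:sing}, it follows that $\Sing(F,\T)$ is acyclic. The complex of free $R[F]$-modules $C_\bullet(\T,\Sing(F,\T);R)$ thus has homology only in its top degree, where it is $\St$. This proves the claim.

The complex $\St\otimes_RC_\bullet(X;R)$ is a resolution of $\St$ by sums of modules $\mathrm{Ind}_{G_\tau}^G\St$, which are projective by the claim. So $j=\mathrm{pd}_{R[G]}(\St)$ is finite. The right exact functor $\Ext^j_{R[G]}(\St,-)$ is non-zero on some free module. Free modules are coinduced from $N$, so Shapiro's lemma and Corollary~\ref{cor:pd} give $j\le d-r$.

Conversely, assume that $\St$ has finite flat dimension. Let $C=\langle g\rangle\subset G$ have prime order $\ell\notin R^*$, and let $K$ be a quotient field of $R/\ell R$ by a maximal ideal. Then $H_j(C,\St\otimes_RK)=0$ for large $j$. So the reduced $C$-equivariant homology of $\T$ with coefficients in $K$ vanishes in large degrees. As $C$ acts freely outside $\T^g$, the same holds for $\T^g$. In a large degree $j$, the latter homology is
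\[\bigoplus_iH_{j-i}(C,K)\otimes\widetilde H_i(\T^g;K)\cong\bigoplus_i\widetilde H_i(\T^g;K).\]
Hence $\T^g$ is $K$-acyclic, and it is contractible by Serre's alternative.
\end{proof}

\section{Relative homology and the Euler--Poincar\'e characteristic}\label{sec:euler}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
The module $L_i$ has rank $[G:N_n]\,l_i$ over $R[N_n]$. The $G$-orbit of a simplex $\tau$ contributes to $L_\bullet^{(n)}$ exactly when $G_\tau\cap N_n=1$, and it then consists of $[G:N_n]/\#G_\tau$ orbits of $N_n$. By Lemma~\ref{lem:tower}, the alternating sums of the ranks of the two complexes agree. Dividing by $[G:N_n]$ gives
\[\sum_{i=0}^d(-1)^il_i=\sum_{\substack{\tau\in G\backslash X\\ G_\tau\cap N_n=1}}\frac{(-1)^{\dim\tau}}{\#G_\tau}.\]
Every orbit occurs on the right for large $n$. By absolute convergence, the right-hand side tends to $\chi(G)$.

By \eqref{eq:tor}, $H_*(G\bmod\T,M)$ is the homology of $L_\bullet\otimes_{R[G]}M$, whose $i$-th term is $M^{l_i}$. The remaining assertions follow from \eqref{eq:res} and the additivity of rank.
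\end{proof}

If $p\in R^*$ and $U$ is a locally finite $p$-group, then
\begin{equation}\label{eq:Uacyclic}
H_j(U,M)=0\qquad(j\ge1)
\end{equation}
for every $R[U]$-module $M$, because homology commutes with directed unions. This lets us pass from relative to absolute homology.

\begin{proposition}\label{prop:abs}
Let $G$ be admissible, let $R$ be a field of characteristic different from $p$, and let $M$ be a finite-dimensional $R[G]$-module. Then $H_*(G,M)$ is finite-dimensional, and
\[\sum_i(-1)^i\dim H_i(G,M)=\sum_\bP\chi(\overline G_\bP)\dim M_{U_\bP},\]
where $\bP$ runs over the $G$-conjugacy classes of all parabolic $k$-subgroups, including $\bG$.
\end{proposition}
\begin{proof}
Let $r_\bP$ and $\St_\bP$ be the semisimple $k$-rank and the Steinberg module of $\bP/R_u\bP$. The order complex of the poset of all parabolic $k$-subgroups is a cone. Filter it by the subposets $\{r_\bP\le j\}$. The $j$-th step cones off the Tits buildings of the groups $\bP/R_u\bP$ with $r_\bP=j$, so its relative homology is $\bigoplus_{r_\bP=j}\St_\bP$, in degree $j$. This gives the standard exact sequence
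\[0\to\St\to\bigoplus_{r_\bP=r-1}\St_\bP\to\dots\to\bigoplus_{r_\bP=0}\St_\bP\to R\to0 .\]
By (F2), each term before $R$ is a finite sum of modules $\mathrm{Ind}_{G_\bP}^G\St_\bP$. Shapiro's lemma and \eqref{eq:Uacyclic} give
\[\Tor_*^{R[G]}(\mathrm{Ind}_{G_\bP}^G\St_\bP,M)\cong\Tor_*^{R[\overline G_\bP]}(\St_\bP,M_{U_\bP}).\]
By Lemma~\ref{lem:levi} and Theorem~\ref{thm:euler}, this graded space is finite-dimensional, with Euler characteristic $(-1)^{r_\bP}\chi(\overline G_\bP)\dim M_{U_\bP}$. Take the alternating sum.
\end{proof}

\section{Semiduality}\label{sec:semi}

In this section $\bG$ is absolutely almost simple and isotropic. Thus $X=\prod_vX_v$, and each $X_v$ is an irreducible thick Euclidean building of positive dimension.

Let $\widehat C^\bullet$ be the complex of $R$-valued cochains on $X$ whose support meets each $G$-orbit of simplices in a finite set. It is isomorphic to $\Hom_{R[G]}(C_\bullet(X;R),R[G])$. Finite subgroups have no higher cohomology with coefficients in $R[G]$, so the equivariant spectral sequence gives
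\begin{equation}\label{eq:hatC}
H^*(G,R[G])\cong H^*(\widehat C^\bullet);
\end{equation}
see also \cite[\S3]{SW}. The complex $\widehat C^\bullet$ depends only on the commensurability class of $G$. In particular $\bG(k)$ acts on it, and we may assume that $G=\bG(\OS)$.

\subsection{A height function}
We recall Harder's reduction theory \cite[\S\S2.2--2.3]{Harder}, in the geometric form given to it in \cite{BKW}. There are Busemann functions $\beta_\bP$ on $X$, indexed by the vertices $\bP$ of $\T$ and increasing towards their centres. None of them is constant on a factor $X_v$, and $\beta_{g\bP}(gx)=\beta_\bP(x)$ for $g\in G$.

Let $e_1,\dots,e_r$ be the unit vectors that span the positive Weyl chamber of the relative root system of $\bG$ over $k$. For a chamber $\bB$ of $\T$, with vertices $\bB_1,\dots,\bB_r$ of the corresponding types, define
\[\mu_\bB(x)=\sum_ia_{\bB,i}(x)\,e_i\qquad\text{by}\qquad\langle\mu_\bB(x),e_i\rangle=\beta_{\bB_i}(x).\]
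Up to normalization, the $a_{\bB,i}$ are the logarithms of Harder's invariants attached to the simple roots. Say that $\bB$ \emph{reduces} $x$ if all $a_{\bB,i}(x)\ge0$. After adding to each $\beta_\bP$ a constant that depends only on the type of $\bP$, Harder's existence, uniqueness and compactness theorems read as follows.
\begin{itemize}
\item[(R1)] Every point of $X$ is reduced by some chamber of $\T$.
\item[(R2)] For every $b\ge0$ there is $b'$ with this property: if $a_{\bB,j}(x)\ge-b$ and $a_{\bB',j}(x)\ge-b$ for all $j$, and $a_{\bB,i}(x)\ge b'$, then $\bB_i=\bB'_i$.
\item[(R3)] For every $b$, the set of points $x$ reduced by some $\bB$ with $|\mu_\bB(x)|\le b$ is bounded modulo $G$.
\end{itemize}
Put
\[f(x)=\inf\{\,|\mu_\bB(x)|^2:\bB\text{ reduces }x\,\},\]
and let $X(t)$ be the full subcomplex on the vertices with $f\le t$. These subcomplexes are $G$-invariant and exhaust $X$. By (R3), each has finitely many orbits of simplices. Thus $\widehat C^\bullet$ consists of the cochains that have finite support on every $X(t)$.

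\begin{lemma}\label{lem:height}
For every $\lambda>0$ there is $t_0$ with the following property. Suppose that $\bB$ reduces $x$, that $\dist(x,y)\le\lambda$, and that $\beta_{\bB_i}(y)\le\beta_{\bB_i}(x)-1$ for all $i$. Then $f(y)\le\max(f(x),t_0)$.
\end{lemma}
\begin{proof}
All bounds below depend on $\lambda$, but not on $x$, $y$ or $\bB$. We first show that
\begin{equation}\label{eq:fmu}
f(y)=|\mu_\bB(y)|^2+O(1)\qquad\text{whenever $\bB$ reduces $x$ and }\dist(x,y)\le\lambda .
\end{equation}
Let $\bB'$ reduce $y$. Put $I=\{i:\bB_i=\bB'_i\}$, and let $V$ be the span of the $e_i$ with $i\in I$. Busemann functions are $1$-Lipschitz, so the $a_{\bB,j}(y)$ are bounded below. By (R2), both $a_{\bB,i}(y)$ and $a_{\bB',i}(y)$ are bounded for $i\notin I$. Hence $\mu_\bB(y)$ and $\mu_{\bB'}(y)$ are at bounded distance from $V$. They have the same orthogonal projection to $V$, since their scalar products with $e_i$ agree for $i\in I$. Their squared norms therefore differ by a bounded amount, which proves \eqref{eq:fmu}.

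Under the hypotheses of the lemma, $w=\mu_\bB(y)-\mu_\bB(x)$ is bounded, and
\[\langle\mu_\bB(x),w\rangle=\sum_ia_{\bB,i}(x)\bigl(\beta_{\bB_i}(y)-\beta_{\bB_i}(x)\bigr)\le-\sum_ia_{\bB,i}(x)\le-|\mu_\bB(x)| .\]
Applying \eqref{eq:fmu} at $y$ and at $x$ gives $f(y)\le f(x)-2|\mu_\bB(x)|+C$ for a constant $C$. If $2|\mu_\bB(x)|\ge C$, then $f(y)\le f(x)$. Otherwise $f(y)\le C^2/4+C$.
\end{proof}

\subsection{Generic apartments}
Let $\partial X$ be the spherical building at infinity, which has dimension $d-1$. Its chambers form the compact space $\mathcal F=\prod_v\mathbf F_v(k_v)$, where $\mathbf F_v$ is the variety of conjugates of a minimal parabolic $k_v$-subgroup. Two opposite chambers $c,e$ lie in the boundary of a unique apartment $A(c,e)$ of $X$. Put
\[\rho_x(c,e)=\dist(x,A(c,e)),\]
and $\rho_x(c,e)=\infty$ if $c$ and $e$ are not opposite.

The group $G_\cS=\prod_v\bG(k_v)$ acts properly and cocompactly on $X$, with open stabilizers. The opposite pairs form a single open $G_\cS$-orbit in $\mathcal F^2$, and the stabilizer of $(c,e)$ acts cocompactly on $A(c,e)$. It follows that $\rho_x$ is locally constant on this orbit, and that the sets $\{\rho_x\le D\}$ are compact. Moreover, the chambers of $\partial A(c,e)$ depend continuously on $(c,e)$.

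The next lemma is a version, for buildings and for several chambers $e$ at once, of a construction of Leuzinger and Young \cite[\S3]{LY}.

\begin{lemma}\label{lem:generic}
For all $N$ and $D$ there are $N'$ and $D'$ with the following property. Let $x\in X$, and let $\mathcal C,\E\subset\mathcal F$ have at most $N$ elements each, with $\rho_x\le D$ on $\mathcal C\times\E$. Then $\mathcal C$ is contained in a non-empty $(d-2)$-connected union $\Sigma\subset\partial X$ of at most $N'$ closed chambers, such that $\rho_x(c,e)\le D'$ for every chamber $c$ of $\Sigma$ and every $e\in\E$.
\end{lemma}
\begin{proof}
We first find a chamber $c^*$, opposite to all members of $\mathcal C\cup\E$, such that every chamber of $\partial A(c,c^*)$ is opposite to $e$ for all $(c,e)\in\mathcal C\times\E$. This can be done one place at a time. The variety $\mathbf F_v$ is irreducible, with Zariski dense rational points. So it suffices to see that each of the finitely many conditions on $c^*$ is Zariski open and non-empty. This is clear for opposition to a given chamber.

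Fix $(c,e)$, and let $\mathbf U$ be the unipotent radical of the stabilizer of $c$. The map $u\mapsto ue$ identifies $\mathbf U$ with the open set of opposites of $c$. The chambers of $\partial A(c,ue)$ are the $uc'$ with $c'$ in $\partial A(c,e)$. For fixed $c'$, the condition that $uc'$ be opposite to $e$ is Zariski open in $u$. To see that it is non-empty, note that $\mathbf U(k_v)c'$ consists of all chambers at the same Weyl distance from $c$ as $c'$. In any panel of a chamber opposite to $e$, all chambers but one are opposite to $e$. By thickness, there is thus a gallery of any given reduced type that starts at $c$ and stays opposite to $e$. Its last chamber gives the required $u$.

Let $\Sigma$ be the union of the closed chamber $c^*$ and the apartments $\partial A(c,c^*)$ for $c\in\mathcal C$. It has boundedly many chambers, and it contains every minimal gallery from $c^*$ to one of them. As in the proof of the Solomon--Tits theorem, ordering the chambers by gallery distance from $c^*$ gives a shelling. So $\Sigma$ is $(d-2)$-connected.

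It remains to bound $D'$ uniformly. Since $G_\cS$ is cocompact and $\rho_x$ is $1$-Lipschitz in $x$, we may fix $x$. Viewed as tuples, the pairs $(\mathcal C,\E)$ allowed by the hypothesis then form a compact space. A chamber $c^*$ and a bound $D'$ that work for one tuple also work on a neighbourhood of it. Finitely many such neighbourhoods cover the space.
\end{proof}

\subsection{Pushing chains to infinity}
Fix $o\in X$ and put $h(x)=\sum_v\dist(o_v,x_v)$. This function is proper and Lipschitz. The chain map in the next proposition is not required to be equivariant.

\begin{proposition}\label{prop:push}
There are constants $\lambda$, $t_0$ and an augmentation-preserving chain endomorphism $\Phi$ of $C_\bullet(X^{(d-1)};\Z)$ with the following property. If $\tau$ is a simplex of dimension less than $d$, $x$ is a vertex of $\tau$, and $y$ is a vertex of the support of $\Phi\tau$, then
\[\dist(x,y)\le\lambda,\qquad h(y)\ge h(x)+1,\qquad f(y)\le\max(f(x),t_0).\]
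\end{proposition}
\begin{proof}
\emph{Step 1: the chambers to move away from.} For each vertex $x$, choose a chamber $\bB(x)$ of $\T$ that reduces it. For each $i$, choose a closed chamber of $\partial X$ containing the centre of $\beta_{\bB(x)_i}$. Choose also a chamber whose closed sector with tip $x$ contains $o$. Let $\E(x)\subset\mathcal F$ be the set of these at most $r+1$ chambers.

Let $\eta$ bound the diameters of the simplices. For a $j$-simplex $\tau$, let $\E_\tau$ be the union of the $\E(x)$ over the vertices $x$ with $\dist(x,\tau)\le(d-j)\eta$. These sets have uniformly bounded cardinality, and $\E_\tau\subset\E_{\tau'}$ for every face $\tau'$ of $\tau$.

\emph{Step 2: a field of directions.} By induction on $\dim\tau$, we construct non-empty $(d-2)$-connected unions $\Sigma_\tau$ of boundedly many closed chambers, with $\Sigma_{\tau'}\subset\Sigma_\tau$ for all faces $\tau'$ of $\tau$, and with
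\begin{equation}\label{eq:D}
\rho_x(c,e)\le D\qquad\text{for $x\in\tau$, $c$ a chamber of $\Sigma_\tau$, and }e\in\E_\tau .
\end{equation}
For this, apply Lemma~\ref{lem:generic} at a point of $\tau$, with $\E=\E_\tau$ and with $\mathcal C$ the set of chambers of the $\Sigma_{\tau'}$ for the proper faces $\tau'$. Its hypothesis holds by induction, because $\E_\tau\subset\E_{\tau'}$. The constants grow at each step, but depend only on $\dim\tau$. So one constant $D$ serves for all $\tau$.

By the connectivity of the $\Sigma_\tau$, there is a continuous map $\theta\colon X^{(d-1)}\to\partial X$ with $\theta(\tau)\subset\Sigma_\tau$ for all $\tau$.

\emph{Step 3: the map.} For $L>0$, let $\phi(z)$ be the point at distance $L$ from $z$ on the ray from $z$ to $\theta(z)$. Then $\phi\colon X^{(d-1)}\to X$ is continuous. Take a cellular approximation that sends each closed simplex $\tau$ into the smallest subcomplex containing $\phi(\tau)$. Let $\Phi$ be the induced chain map.

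For $\tau,x,y$ as in the statement, there is $z\in\tau$ with $\dist(y,\phi(z))\le\eta$. So the first inequality holds with $\lambda=L+2\eta$.

\emph{Step 4: the estimates.} Here $O(1)$ is independent of $L$, $\tau$, $x$ and $y$. Each local root system is irreducible, so there is $\kappa\in(0,1]$ such that $\langle u,u'\rangle\ge\kappa|u||u'|$ for any two vectors in the same closed Weyl chamber of a factor $X_v$.

Let $c$ be a closed chamber of $\Sigma_\tau$ containing $\theta(z)$, and let $e\in\E(x)$. By \eqref{eq:D}, there is $x'\in A(c,e)$ with $\dist(x,x')\le D$. Let $w=(w_v)$ be the vector of length $L$ in $A(c,e)$ that points to $\theta(z)$. Then $-w$ lies in the closed Weyl chamber determined by $e$. The distance between asymptotic rays does not increase, so
\[\dist(y,x'+w)\le D+2\eta .\]

Suppose first that $e$ contains the centre of $\beta=\beta_{\bB(x)_i}$. On $A(c,e)$ the function $\beta$ is affine, and its gradient $\xi=(\xi_v)$ lies in the closed Weyl chamber of $e$. No $\xi_v$ vanishes, and there are finitely many $G$-orbits of vertices of $\T$. So $|\xi_v|\ge\epsilon$ for a uniform $\epsilon>0$. Therefore
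\begin{equation}\label{eq:down}
\beta(y)-\beta(x)=\sum_v\langle\xi_v,w_v\rangle+O(1)\le-\kappa\epsilon L+O(1).
\end{equation}

Suppose next that the sector from $x$ to $e$ contains $o$. Comparing asymptotic rays again, we find $u$ in the closed Weyl chamber of $e$ with $\dist(o,x'+u)\le D$. We have
\[|u_v-w_v|^2\ge|u_v|^2+2\kappa|u_v||w_v|+|w_v|^2\ge(|u_v|+\kappa|w_v|)^2 .\]
Hence
\begin{equation}\label{eq:out}
h(y)-h(x)=\sum_v\bigl(|u_v-w_v|-|u_v|\bigr)+O(1)\ge\kappa L+O(1).
\end{equation}

Fix $L$ so large that \eqref{eq:down} is always at most $-1$ and \eqref{eq:out} is always at least $1$. This gives the second inequality, and Lemma~\ref{lem:height} gives the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Balls in $X$ are contractible, so a reduced cycle in a ball bounds a simplicial chain in the $\eta$-neighbourhood of that ball. By induction on $j<d$, we obtain maps $\Psi\colon C_j(X)\to C_{j+1}(X)$ such that
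\[\partial\Psi+\Psi\partial=\mathrm{id}-\Phi\]
and $\Psi\tau$ is supported within a uniformly bounded distance of $\tau$. By local finiteness and cocompactness, for each $t$ there is $t'\geq t$ such that $\Psi$ sends chains of $X(t)$ to chains of $X(t')$.

For a simplex $\tau$ of dimension less than $d$, put
\[\Theta\tau=\sum_{n\ge0}\Psi\Phi^n\tau .\]
By Proposition~\ref{prop:push}, the $n$-th term is supported where $h\ge\min_\tau h+n-C$, for a uniform constant $C$. So $\Theta\tau$ is a locally finite chain, and each simplex occurs in $\Theta\tau$ for only finitely many $\tau$. If $t\ge t_0$ and $\tau\subset X(t)$, then all $\Phi^n\tau$ lie in $X(t)$, so $\Theta\tau$ lies in $X(t')$. Finally, the sum telescopes to give $\partial\Theta\tau+\Theta\partial\tau=\tau$.

These properties show that $(\Theta^*c)(\tau)=c(\Theta\tau)$ defines maps $\Theta^*\colon\widehat C^{j+1}\to\widehat C^j$, which preserve finitely supported cochains and satisfy
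\[\delta\Theta^*+\Theta^*\delta=\mathrm{id}\qquad\text{on }\widehat C^j\text{ for }j<d .\]
By \eqref{eq:hatC}, $H^j(G,R[G])=0$ for $j\ne d$.

The same identity shows that the endomorphism $\pi=\mathrm{id}-\delta\Theta^*$ of $\widehat C^d$ has kernel $\delta\widehat C^{d-1}$. Hence $H^d(G,R[G])$ embeds in $\widehat C^d$, and it is torsion-free if $R$ is a domain. If a finitely supported $c$ lies in $\delta\widehat C^{d-1}$, then $c=\delta\Theta^*c$ with $\Theta^*c$ finitely supported. So $\St_\cS\to H^d(G,R[G])$ is injective.

Each $H_c^d(X(t);R)$ is a quotient of $\St_\cS$. Consider the restriction map
\[H^d(\widehat C^\bullet)\longrightarrow\varprojlim_{t\in\mathbb N} H^d_c(X(t);R).\]
It is surjective: representatives of a compatible family can be made compatible one after another, by subtracting coboundaries of cochains extended by zero. Suppose that the class of $c$ is in its kernel. For each $d$-simplex $\tau$, the chain $\tau-\Theta\partial\tau$ is a locally finite cycle in some $X(t)$, where $c$ is the coboundary of a finitely supported cochain. Thus $(\pi c)(\tau)=c(\tau-\Theta\partial\tau)=0$, and $c$ is a coboundary. So the restriction map is bijective.

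Now let the torsion of $G$ be $p$-primary and let $R=\Z[1/p]$. Then $C_\bullet(X;R)$ is a projective resolution of $R$, so $\mathrm{cd}_R(G)\le d$. The group $G$ is of type $FP_{d-1}$ by the Rank Theorem \cite{BKW}, and torsion-free $R$-modules are flat. This proves Conjecture~\ref{conj:C}.
\end{proof}

\section{Relative homology modulo maximal unipotent subgroups}\label{sec:unip}

We return to a reductive group $\bG$, with $G$ admissible and $r\ge1$. For split simply connected groups, the first lemma is due to Bravo and Loisel \cite[Th.~3.1]{BL}.

\begin{lemma}\label{lem:maxunip}
The map $\bB\mapsto U_\bB$ is a bijection from the minimal parabolic $k$-subgroups of $\bG$ to the maximal unipotent subgroups of $G$.
\end{lemma}
\begin{proof}
A unipotent subgroup $V\subset G$ is locally finite. For each finite $F\subset V$, the minimal parabolic $k$-subgroups $\bB$ with $F\subset R_u\bB$ form a non-empty Zariski closed set of rational points of a flag variety. These sets form a directed decreasing family. By noetherianity they have a common point $\bB$, so that $V\subset U_\bB$. If $U_\bB\subset U_{\bB'}$, then $R_u\bB=R_u\bB'$ by Lemma~\ref{lem:levi} and equality of dimensions. Taking normalizers gives $\bB=\bB'$.
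\end{proof}

The second lemma uses a standard choice of torus; compare \cite{BW} and, for $\mathrm{SL}_2$, \cite{AB}.

\begin{lemma}\label{lem:hd}
If $p\in R^*$, the homological dimension of $G$ over $R$ is $d$.
\end{lemma}
\begin{proof}
The projective resolution $C_\bullet(X;R)$ gives the upper bound. For the lower bound, we find a copy of $\Z^d$ in $G$. For each $v\in\cS$, choose a maximal $k_v$-torus that contains a maximal split one. At a place $w\notin\cS$ where $\bG$ splits, choose a maximal $k_w$-torus that is anisotropic modulo $\mathbf Z$, such as an unramified Coxeter torus.

The variety of maximal tori is smooth and $k$-rational, and local conjugacy classes are open in it. By weak approximation, some maximal $k$-torus $\mathbf T$ is conjugate to the chosen tori at all these places. Then $\rk_k\mathbf T=\rk_k\mathbf Z$, and $G\cap\mathbf T(k)$ has rank $d$ by the unit theorem.
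\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unip}]
(a) If $p\in R^*$, the long exact sequence and \eqref{eq:Uacyclic} give $H_i(G\bmod U_\sigma,M)\cong H_i(G,M)$ for $i\ge2$. So $\mathrm{rhd}_R(G,U_\sigma)=d$ by Lemma~\ref{lem:hd}.

Put $\Omega=\coprod_\sigma G/U_\sigma$. By Lemma~\ref{lem:maxunip}, $\Omega$ maps onto the set of chambers of $\T$. The fibre over $\bB$ is a copy of $\overline G_\bB$, fixed pointwise by $U_\bB$. By Lemma~\ref{lem:levi} and Corollary~\ref{cor:pd} in semisimple rank $0$, the group $\overline G_\bB$ has cohomological dimension $d-r$ over $\Z$. It is therefore trivial exactly when $d=r$.

If $d=1$, then $r=1$ and $\Delta_{\mathfrak U}=\St$ is projective. Moreover $\St\oplus L_0\cong L_1$, whence
\[H_1(G\bmod U_\sigma,M)\oplus M^{l_0}\cong M^{l_1}.\]
Conjecture~\ref{conj:B} follows from Theorem~\ref{thm:euler} and cancellation for finitely generated abelian groups.

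Let $d\ge2$ and $p\notin R^*$. We claim that some subgroup $C\subset G$ of order $p$ fixes two points $\omega\neq\omega'$ of $\Omega$. If $d>r$, take $C\subset U_\bB$. Otherwise $r\ge2$, and we take $C\subset U_\bP$ for a maximal proper parabolic $k$-subgroup $\bP$. Then $C\subset U_\bB$ for each of the several minimal $\bB\subset\bP$, which proves the claim.

As an $R[C]$-module, $\Delta_{\mathfrak U}\cong R[\Omega\smallsetminus\{\omega\}]$, and this has the trivial direct summand $R\omega'$. By Shapiro's lemma, $\Tor_j^{R[G]}(\Delta_{\mathfrak U},R[G/C])$ contains $H_j(C,R)=R/pR\ne0$ for every odd $j$. Thus $\mathrm{rhd}_R(G,U_\sigma)=\infty$. For $R=\Z$, this contradicts the vanishing assertion of Conjecture~\ref{conj:B}.

(b) We may replace $R$ by its fraction field, in which $p$ is invertible. By the long exact sequence and \eqref{eq:Uacyclic}, the left-hand side is $\sum_i(-1)^i\dim H_i(G,M)-\sum_\sigma\dim M_{U_\sigma}$. Now apply Proposition~\ref{prop:abs}. If $\bP$ is proper, then $\bP/R_u\bP$ has a non-trivial split central torus. For $s\ge2$ its invariant $\nu$ is thus positive, and $\chi(\overline G_\bP)=0$ by \S\ref{sec:X}.
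\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $G\subset\mathrm{SL}_n(k)$ be $\cS$-arithmetic with $p$-primary torsion, where $n\ge2$. Over every non-zero commutative ring, $\St$ has projective and flat dimension $(s-1)(n-1)$. The group $G$ is a $\Z[1/p]$-semiduality group of dimension $s(n-1)$.
\end{example}

\begin{example}
When $p\mid n(\bG)$, having $p$-primary torsion does not imply $(*)$. Take $\bG=\mathrm{PGL}_p$ and $\OS=\mathbb F_p[x,x^{-1}]$, and let $g$ be the class of the companion matrix of $Y^p-x$. Then $g$ has order $p$, and $\T^g$ is empty because $Y^p-x$ is irreducible. The group $G$ generated by $g$ and a principal congruence subgroup of proper level has $p$-primary torsion. By Theorem~\ref{thm:pd}, $\St$ has infinite flat dimension over $\Z[G]$.
\end{example}

\begin{example}
The correction term in Theorem~\ref{thm:unip}(b) can be non-zero even for $s=1$. Let $G$ be the principal congruence subgroup of level $x$ in $\mathrm{SL}_3(\mathbb F_q[x])$. Its classes of parabolic subgroups correspond to the parabolic subgroups of $\mathrm{SL}_3$ over $\mathbb F_q$. For minimal $\bP$ the group $\overline G_\bP$ is trivial, so these terms cancel the sum over $\sigma$. For each of the $2(q^2+q+1)$ maximal classes, $\overline G_\bP$ is the subgroup of level $x$ in $\mathrm{SL}_2(\mathbb F_q[x])$. Its Euler--Poincar\'e characteristic is $q(q^2-1)/(1-q^2)=-q$. Hence
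\[\sum_{i=1}^2(-1)^i\rk H_i(G\bmod U_\sigma,\Z)=\chi(G)-2q(q^2+q+1).\]
\end{example}

\end{document}
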